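\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainn}{Main Theorem'}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Fc}{\mathcal{W}^c}
\newcommand{\Fcs}{\mathcal{W}^{cs}}
\newcommand{\Fcu}{\mathcal{W}^{cu}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Closing Bad Leaves of Compact Center Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D30, 57R30}
\keywords{Partial hyperbolicity, compact foliations, holonomy, closing lemma}

\begin{abstract}
Sullivan showed that a foliation of a closed manifold by compact leaves can have leaves of arbitrarily large volume. Carrasco proved that this does not happen for the center foliation of a dynamically coherent partially hyperbolic diffeomorphism whose periodic center leaves have finite holonomy. We give a short proof of his theorem. It closes up a single recurrent leaf by an elementary iteration, and it needs neither Epstein's hierarchy of bad sets, nor shadowing, nor expansivity.
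\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Partial Hyperbolicity and Foliations}

A foliation that is preserved by a sufficiently hyperbolic map cannot be arbitrary. This article concerns one instance of that principle, in which the periodic leaves control the volume of all the others. We begin with the setting.

\begin{definition}
A $\mathcal{C}^1$ diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\neq 0$, a Riemannian metric and a number $\lambda<1$ such that
\[
\norm{df|E^s}\leq\lambda,\qquad \norm{df^{-1}|E^u}\leq\lambda,
\]
and $\norm{df(v^s)}<\norm{df(v^c)}<\norm{df(v^u)}$ for unit vectors $v^s\in E^s_x$, $v^c\in E^c_x$, $v^u\in E^u_x$, $x\in M$.
\end{definition}

Our foliations are continuous, with $\mathcal{C}^1$ leaves tangent to a continuous bundle. The bundles $E^s$ and $E^u$ are tangent to invariant foliations \cite{HPS}, whose leaves we write $W^s(x)$ and $W^u(x)$. For the other bundles integrability is a hypothesis.

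\begin{definition}
The map $f$ is \emph{dynamically coherent} if $E^c$, $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\Fc=\{L_x\}$, $\Fcs=\{L^{cs}_x\}$ and $\Fcu=\{L^{cu}_x\}$, with $L_x\subset L^{cs}_x\cap L^{cu}_x$ for all $x$.
\end{definition}

In that case $W^s(x)\subset L^{cs}_x$ and $W^u(x)\subset L^{cu}_x$ for all $x$; see \cite[Section 2]{BW}.

\subsection{Main Result}

A foliation is \emph{compact} if all its leaves are compact. We then write $\vol(x)$ for the volume of the leaf through $x$, and call the foliation \emph{uniformly compact} if $\vol$ is bounded. Sullivan \cite{Sul} found a compact foliation of a closed manifold that is not uniformly compact. The following result is due to Carrasco \cite{Car}.

\begin{main}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism with compact center foliation $\Fc$. Assume that for each periodic center leaf $L_x$ the function $\vol$ is bounded on a neighborhood of $L_x$ in $L^{cs}_x$ and on a neighborhood of $L_x$ in $L^{cu}_x$. Then $\Fc$ is uniformly compact.
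\end{main}

As we recall in Section 2, it can be restated in terms of holonomy.

\begin{mainn}
The compact center foliation of a dynamically coherent partially hyperbolic diffeomorphism is uniformly compact if and only if all its periodic leaves have finite holonomy.
\end{mainn}

\subsection{The Method}

Call a center leaf \emph{bad} if its holonomy is infinite. As in \cite{Car}, the aim is to show that if there is a bad leaf, then there is a periodic one.

The proof in \cite{Car} descends Epstein's transfinite hierarchy of bad sets \cite{Ep72}, and applies Reeb stability for locally compact saturated sets, to reach a compact invariant set fibered by bad leaves. It compares leaves near that set in the $\mathcal{C}^0$ and $\mathcal{C}^1$ senses, and runs Bowen's shadowing construction \cite{Bow} on a periodic pseudo-orbit of leaves. Finally it deduces from \cite[Theorem 6.1]{HPS} that the shadowing leaf is periodic. Bonatti and Zhang \cite[Proposition A.1]{BZ} also use Bowen's construction to find periodic leaves near a uniformly compact invariant lamination.

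We work instead in a tubular neighborhood of one leaf, with one iterate $F=f^n$. Suppose that a bad leaf $K$ is close to $FK$, and let $Z$ be the local intersection of the center stable leaf of $K$ with the center unstable leaf of $FK$. We show that one of the two leaves $Z$ and $F^{-1}Z$ is displaced by $F$ at most three quarters as far as $K$ is. Repeating this step gives a Cauchy sequence of leaves, and its limit is fixed by $F$. The step replaces both shadowing and expansivity. It never looks at the intermediate leaves $fK,\dots,f^{n-1}K$, so the invariant fibered set, and with it the hierarchy, is no longer needed.

The ingredients that we keep are proved below, with one exception: the classical relation between volume and holonomy (Theorem \ref{epstein}) is quoted. The fact that $Z$ is again bad is an observation of Ures, used in the same way in \cite{Car}. The splitting of the holonomy in Lemma \ref{holonomy} is found in \cite{Car,Gog,DM}, and Lemma \ref{volume} is a special case of Epstein's description of the volume function \cite{Ep76}.

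Section 2 contains these preliminaries, Section 3 the proof, and Section 4 some remarks.

\section{Compact Foliations}

From now on $f$ is dynamically coherent and $\Fc$ is compact. We will use the following fact for all three foliations. A leaf has only countably many plaques in a foliation box, so a continuous map from a manifold to $M$ with values in one leaf locally has its values in one plaque. In particular it is continuous for the topology of the leaf.

\subsection{Holonomy and the Bad Set}

Following nearby leaves along the loops of a leaf $K$ defines a representation of $\pi_1(K)$ by germs of homeomorphisms of a transversal \cite[Chapter 2]{CC}. Its image is the \emph{holonomy group} $G(K)$.

\begin{theorem}[{\cite[Theorem 4.2]{Ep76}}]\label{epstein}
A leaf of a compact foliation of a Riemannian manifold, not necessarily compact, has finite holonomy group if and only if $\vol$ is bounded on a neighborhood of that leaf.
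\end{theorem}

The \emph{bad set} $B$ is the union of the center leaves with infinite holonomy. It is $f$-invariant. The saturation of an open set is open, so Theorem \ref{epstein} shows that $B$ is closed. As $M$ is compact, it also shows that $\Fc$ is uniformly compact exactly when $B=\emptyset$.

\subsection{Stable and Unstable Holonomy}

For a center leaf $K=L_x$, let $G^s(K)$ and $G^u(K)$ be its holonomy groups as a leaf of $\Fc|L^{cs}_x$ and of $\Fc|L^{cu}_x$. Up to isomorphism they do not change when $K$ is replaced by $fK$.

\begin{lemma}\label{holonomy}
Let $K$ and $Z$ be center leaves.
\begin{enumerate}
\item $G(K)$ is finite if and only if $G^s(K)$ and $G^u(K)$ are finite.
\item If some homeomorphism $K\to Z$ is homotopic to the inclusion of $K$ inside a center stable leaf, then $G^u(Z)\cong G^u(K)$. If this holds inside a center unstable leaf, then $G^s(Z)\cong G^s(K)$.
\end{enumerate}
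\end{lemma}

\begin{proof}
Take a small disc through $x\in K$ transverse to $\Fc$. The foliations $\Fcs$ and $\Fcu$ cut it in two transverse foliations, which give product coordinates $T^s\times T^u$ near $x$, with axes $T^s\subset L^{cs}_x$ and $T^u\subset L^{cu}_x$. A path in a center leaf stays in one center stable leaf and in one center unstable leaf. Hence the center holonomy along a loop $\gamma$ of $K$ is a product $h^s_\gamma\times h^u_\gamma$. Its factors are the elements of $G^s(K)$ and $G^u(K)$ defined by $\gamma$. So $G(K)$ is a subgroup of $G^s(K)\times G^u(K)$ that projects onto both factors, and (1) follows.

The disc $T^u$ is a transversal to $\Fcs$, and for the same reason $h^u_\gamma$ is the holonomy of $\Fcs$ along $\gamma$. Thus $G^u(K)$ is the image of $\pi_1(K)$ under the holonomy representation of the leaf $L^{cs}_x$ of $\Fcs$. Under the first hypothesis of (2), the groups $\pi_1(K)$ and $\pi_1(Z)$ have the same image in $\pi_1(L^{cs}_x)$, up to a change of base point. This proves the first assertion, and the second is symmetric.
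\end{proof}

By Theorem \ref{epstein}, applied in $L^{cs}_x$ and in $L^{cu}_x$, the hypothesis of the Main Theorem says that $G^s$ and $G^u$ are finite for every periodic leaf. By Lemma \ref{holonomy}(1) this means that no periodic leaf is bad. So both forms of the theorem will follow once we prove that $B$ is empty or contains a periodic leaf.

\subsection{Leaves that are Graphs}\label{graphs}

Fix a center leaf $L$. Choose a smooth subbundle of $TM$ complementary to $E^c$, and let $p:N\to L$ be its restriction to $L$. An exponential map identifies a neighborhood of the zero section with a neighborhood of $L$ in $M$, by a $\mathcal{C}^1$ diffeomorphism. We have $N=N^s\oplus N^u$, where $N^s=N\cap E^{cs}$ and $N^u=N\cap E^{cu}$, and we write $v=v^s+v^u$ accordingly. Continuous sections of $N$ are given the norm
\[
\norm{\sigma}=|\sigma^s|_\infty+|\sigma^u|_\infty .
\]

By continuity of the bundles we can fix $r>0$ such that each box
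\[
Q_x=\{v\in N_x:|v^s|,|v^u|\leq 2r\},\qquad x\in L,
\]
lies in this neighborhood, is transverse to $E^c$, and is cut by $E^{cs}$ and $E^{cu}$ in planes of slope at most $1/9$ over $N^s_x$ and $N^u_x$ respectively. Let $v\in N_x$ with $|v^s|,|v^u|\leq r$. The center stable plaque of $v$ then meets $Q_x$ in the graph $D^s(v)$ of a $\frac19$-Lipschitz map from the $2r$-ball of $N^s_x$ to the $2r$-ball of $N^u_x$. Symmetrically, the center unstable plaque gives a graph $D^u(v)$. These discs vary continuously with $v\in N$.

Suppose that a continuous section $\sigma$ with $\norm{\sigma}\leq r$ has its values in a center leaf $K$. By transversality $\sigma$ is a local inverse of $p|K$, so its image is open in $K$. The image is also compact. Hence \emph{$\sigma$ is a homeomorphism from $L$ onto $K$}, and we denote it by $\sigma_K$. Let $X$ be the set of center leaves that arise in this way, with the metric
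\[
d(K,K')=\norm{\sigma_K-\sigma_{K'}}.
\]
It contains $L$, as the zero section. \emph{The space $X$ is complete}: a uniform limit of sections $\sigma_K$ locally has its values in one center plaque, and so has its values in one center leaf, because $L$ is connected.

\begin{lemma}\label{volume}
Let $y_k\to x\in L$. Then $\liminf\vol(y_k)\geq\vol(x)$. If $\vol(y_k)\to\vol(x)$, then $L_{y_k}\in X$ for large $k$, and $d(L_{y_k},L)\to0$.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many open discs $V_i$, each relatively compact in a plaque, whose nonempty pairwise intersections are connected. Join $x$ to each $V_i$ by a path in $L$. Following these paths from $y_k$ gives, for large $k$, local sections $\sigma_{i,k}:V_i\to L_{y_k}$ that tend uniformly to zero. Let $m_k(z)\geq1$ be the number of distinct points among the $\sigma_{i,k}(z)$ with $z\in V_i$. The Jacobian of $p$ along $E^c$ is continuous and equals $1$ on $L$, so
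\[
\vol(y_k)\geq(1-o(1))\int_L m_k .
\]
This gives the first claim. Two local inverses of $p|L_{y_k}$ on the connected set $V_i\cap V_j$ agree either everywhere or nowhere, and in the second case $m_k\geq2$ on this open set. If $\vol(y_k)\to\vol(x)$, the second case is excluded for large $k$, and the $\sigma_{i,k}$ fit together into a section over $L$.
\end{proof}

\subsection{Historical note}

Epstein \cite{Ep72} proved that foliations of closed $3$-manifolds by circles are uniformly compact, and Sullivan's example \cite{Sul} is a foliation by circles in dimension five. Pugh asked whether a compact center foliation is always uniformly compact (see \cite{Gog}). Gogolev \cite{Gog} gave a positive answer for circle leaves when $E^c$ is uniquely integrable and $\dim E^s,\dim E^u\leq2$. De Martino and Martinchich \cite{DM} gave one for dynamically coherent maps with $\dim E^u=1$.

\section{Proof of the Main Theorem}

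We first find a bad leaf that returns close to itself as a graph.

\begin{lemma}\label{recurrent}
If $B\neq\emptyset$, there are a leaf $L\subset B$ and integers $n_k\to+\infty$ such that $f^{n_k}L$ belongs to the space $X$ associated with $L$, and $d(L,f^{n_k}L)\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset B$ be a minimal set of $f$. By Lemma \ref{volume} the function $\vol$ is lower semicontinuous, so by Baire's theorem $\vol|\Lambda$ is continuous at some point $x\in\Lambda$. By minimality $f^{n_k}(x)\to x$ for some $n_k\to+\infty$. Then $\vol(f^{n_k}(x))\to\vol(x)$, and Lemma \ref{volume} applies to $L=L_x$.
\end{proof}

The next two lemmas hold for any center leaf $L$, with the notation of Section \ref{graphs}. The first says that the usual local product of two leaves lies almost on a shortest path between them.

\begin{lemma}\label{bracket}
Let $K,K'\in X$ be within $r/4$ of $L$. There is a leaf $Z=[K,K']\in X$ such that $\sigma_Z(x)\in D^s(\sigma_K(x))\cap D^u(\sigma_{K'}(x))$ for all $x\in L$. Moreover:
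\begin{enumerate}
\item $d(K,Z)+d(Z,K')\leq\frac54\,d(K,K')$;
\item $G^u(Z)\cong G^u(K)$ and $G^s(Z)\cong G^s(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the contraction principle, the Lipschitz graphs $D^s(\sigma_K(x))$ and $D^u(\sigma_{K'}(x))$ meet in exactly one point $\zeta(x)$, which depends continuously on $x$. The section $\zeta$ has its values in one center stable leaf and in one center unstable leaf. Locally, therefore, its values lie in one plaque of each, and hence in one center plaque. Since $L$ is connected, they lie in one center leaf $Z$.

Put $\alpha=\zeta-\sigma_K$ and $\beta=\sigma_{K'}-\zeta$. We have $|\alpha^u|\leq\frac19|\alpha^s|$ and $|\beta^s|\leq\frac19|\beta^u|$ at every point. With $S=|\alpha^s|_\infty+|\beta^u|_\infty$ this gives
\[
\norm{\alpha}+\norm{\beta}\leq\tfrac{10}{9}S,\qquad
d(K,K')=|\alpha^s+\beta^s|_\infty+|\alpha^u+\beta^u|_\infty\geq\tfrac89S.
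\]
So $\norm{\alpha}+\norm{\beta}\leq\frac54d(K,K')$. In particular $\norm{\zeta}\leq\frac r4+\frac54\cdot\frac r2<r$. Hence $Z\in X$ and (1) holds.

Move $\sigma_K(x)$ to $\zeta(x)$ inside $D^s(\sigma_K(x))$, interpolating the $s$-coordinate linearly. This is a homotopy, inside a center stable leaf, from the inclusion of $K$ to the homeomorphism $\zeta\circ p:K\to Z$. The discs $D^u$ do the same for $K'$ inside a center unstable leaf. Now (2) follows from Lemma \ref{holonomy}(2).
\end{proof}

\begin{lemma}\label{contraction}
There are $\delta\in(0,r/4]$ and $n_0\geq1$ with the following property. Let $F=f^n$ with $n\geq n_0$. Suppose that $K$ and $FK$ belong to $X$ and are within $\delta$ of $L$, and let $Z=[K,FK]$. Then $FZ$ and $F^{-1}Z$ belong to $X$, and
\[
d(FK,FZ)\leq\tfrac15\,d(K,Z),\qquad d(F^{-1}Z,K)\leq\tfrac15\,d(Z,FK).
\]
\end{lemma}

\begin{proof}
The constants $C_i$ below do not depend on $n$, $K$ or $\delta$. Put $a=d(K,Z)$, so that $a\leq\frac52\delta$. For $x\in L$, the points $y=\sigma_K(x)$ and $\sigma_Z(x)$ are joined in $D^s(y)$, and so in a center stable leaf, by a path of length at most $C_1a$. Inside center stable leaves the stable and center foliations are uniformly transverse. So, if $\delta$ is small, the local stable manifold of $y$ meets the center plaque of $\sigma_Z(x)$ in a single point $h(y)$, at stable distance at most $C_2a$ from $y$. This defines a continuous map $h:K\to Z$.

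Since $F$ contracts stable distances by the factor $\lambda^n$, the continuous map
\[
g=F\circ h\circ F^{-1}\circ\sigma_{FK}:L\to FZ
\]
is everywhere within $C_2\lambda^na$ of $\sigma_{FK}$. The boxes $Q_x$ are uniformly transverse to $\Fc$. So, if $\delta$ is small, we can slide each point $g(x)$ along its center plaque into $Q_x$. The result is a continuous section $\tau$ with values in $FZ$ and
\[
\norm{\tau-\sigma_{FK}}\leq C_3\lambda^na .
\]
Choose $n_0$ with $C_3\lambda^{n_0}\leq\frac15$. Then $\norm{\tau}\leq\frac32\delta<r$, so $FZ\in X$, and the first inequality holds. The assertions about $F^{-1}Z$ follow by exchanging $F$ with $F^{-1}$, $K$ with $FK$, and $s$ with $u$.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{theorem}\label{periodic}
If $B\neq\emptyset$, then $B$ contains a periodic center leaf.
\end{theorem}

\begin{proof}
Take $L$ from Lemma \ref{recurrent}, and then $\delta$ and $n_0$ from Lemma \ref{contraction}. Fix $F=f^n$ with $n\geq n_0$, $FL\in X$ and $d(L,FL)\leq\delta/6$. When $K$ and $FK$ both belong to $X$, write $e(K)=d(K,FK)$.

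\smallskip
\emph{Claim.} If $K$ is a bad leaf, and $K$ and $FK$ belong to $X$ and are within $\delta$ of $L$, then there is a bad leaf $K^*$ such that $K^*,FK^*\in X$ and
\[
e(K^*)\leq\tfrac34\,e(K),\qquad d(K,K^*)\leq\tfrac54\,e(K).
\]

Let $Z=[K,FK]$. By Lemma \ref{bracket}(2), $G^u(Z)\cong G^u(K)$ and $G^s(Z)\cong G^s(FK)\cong G^s(K)$. So $Z$ is bad by Lemma \ref{holonomy}(1), and so is $F^{-1}Z$. Put $a=d(K,Z)$ and $b=d(Z,FK)$. Lemma \ref{bracket}(1) gives $a+b\leq\frac54e(K)$, and Lemma \ref{contraction} gives five leaves in $X$ whose consecutive distances are as shown:
\[
F^{-1}Z\ \xrightarrow{\ \leq b/5\ }\ K\ \xrightarrow{\quad a\quad}\ Z\ \xrightarrow{\quad b\quad}\ FK\ \xrightarrow{\ \leq a/5\ }\ FZ .
\]
By the triangle inequality,
\[
e(F^{-1}Z)+e(Z)\leq\Big(\frac b5+a\Big)+\Big(b+\frac a5\Big)=\frac65(a+b)\leq\frac32\,e(K).
\]
Hence one of the leaves $F^{-1}Z$ and $Z$ has displacement at most $\frac34e(K)$, and we call it $K^*$. Both are within $a+b\leq\frac54e(K)$ of $K$. The claim is proved.

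\smallskip
Set $K_0=L$ and $K_{j+1}=K_j^*$. By induction
\[
e(K_j)\leq\Big(\frac34\Big)^je(L),\qquad d(L,K_j)\leq\frac54\sum_{i<j}\Big(\frac34\Big)^ie(L)\leq5e(L).
\]
So $K_j$ and $FK_j$ stay within $6e(L)\leq\delta$ of $L$, and the claim applies at every step. The distances $d(K_j,K_{j+1})$ are summable, so $K_j$ converges to a leaf $P\in X$. Since $e(K_j)\to0$, the leaves $FK_j$ converge to $P$ as well. Convergence in $X$ implies Hausdorff convergence in $M$. Therefore $FP=P$ because $F$ is continuous, and $P\subset B$ because $B$ is closed.
\end{proof}

\section{Concluding Remarks}

The norm on sections is a sum of two separate suprema, and this matters. The stable and unstable parts of $\sigma_K-\sigma_{K'}$ may be largest at different points of $L$. With a single supremum, the constant in Lemma \ref{bracket}(1) could then be close to $2$, and the displacement estimate would give no decrease.

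The iteration uses the fact that $L$ is bad only to conclude that $P$ is bad. It therefore proves a closing lemma for an arbitrary center leaf $L$: if $n\geq n_0$ and $f^nL\in X$ is within $\delta/6$ of $L$, then some leaf $P=f^nP$ in $X$ satisfies $d(L,P)\leq5\,d(L,f^nL)$. The constants $\delta$ and $n_0$ depend on $L$, but not on the rest of its orbit.

The argument does not decide whether a periodic bad leaf can exist. By Theorem \ref{periodic}, this is all that remains of Pugh's question on volumes in the dynamically coherent case.

\end{document}
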